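\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds on the scattering amplitude of a lossy inclusion in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to closure, all the values that the complex acoustic scattering amplitude per unit volume of a lossy inclusion can take as its shape and size vary. For each frequency and each pair of incident and observation directions they fill a disk, given explicitly in terms of the bulk modulus and the possibly anisotropic density. The bounds come from a minimization variational principle valid in any direction, which answers a question of Milton. Their optimality is proved using dilute arrays of small balls. More generally, energy balance and reciprocity are the only shape independent restrictions on the amplitudes for any finite set of directions. If one modulus of an isotropic lossy inclusion is real, positive and different from that of the host, no finite bound exists. The same arrays show that the electromagnetic extinction and absorption bounds of Miller et al.\ are optimal for every lossy isotropic nonmagnetic material, including dielectrics.
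\end{abstract}

\section{Introduction}

A piece of absorbing material can be formed into a ball, a shell or a cloud of particles, and these scatter waves very differently. Here we ask how strongly it can scatter into a prescribed direction when its shape is entirely free. Consider an inclusion $\Omega\subset\R^3$ with complex density $\rho_1$ and bulk modulus $\kappa_1$, in a fluid with positive moduli $\rho_0,\kappa_0$ and wavenumber $k_0$. The incident pressure $e^{ik_0n\cdot x}$ produces a scattered pressure $P_\infty(m)e^{ik_0|x|}/|x|$ far away in the direction $m$. The natural dimensionless quantities are
\begin{equation}\label{intro}
A(m,n)=\frac{4\pi P_\infty(m)}{k_0^2|\Omega|},\qquad
\zeta_\rho=\frac{|\rho_1-\rho_0|^2}{\rho_0\Imag\rho_1},\qquad
\zeta_\kappa=\frac{|\kappa_1-\kappa_0|^2}{\kappa_0|\Imag\kappa_1|}.
\end{equation}

Building on the transformation of Cherkaev and Gibiansky \cite{CG}, Milton \cite{Milton} found a minimization principle for the backward amplitude and deduced that
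\begin{equation}\label{milton}
|A(-n,n)|\le\zeta_\rho+\zeta_\kappa .
\end{equation}
(We have restored a factor of $k_0$ that dimensional analysis requires in the last formula of his Section 8.) He asked whether such principles can be made to bound the amplitude in other directions. We will see that they can, and that if $\theta$ is the angle between $m$ and $n$ the best possible bound is
\begin{equation}\label{iso}
\sup_\Omega|A(m,n)|=\max\left\{\zeta_\kappa+\zeta_\rho\cos^2(\theta/2),\ \ \zeta_\rho\sin^2(\theta/2)\right\}.
\end{equation}
At $\theta=\pi$ this replaces the sum in \eqref{milton} by $\max\{\zeta_\rho,\zeta_\kappa\}$. That particular upper bound can also be extracted from the weighted inequalities that precede Milton's final formula. The main point of this paper is the converse: every complex amplitude allowed by our bounds is approached by actual inclusions.

The closest earlier results concern electromagnetism. Miller et al.\ \cite{Miller} used energy conservation to bound extinction and absorption per unit volume by $k_0|\chi|^2/\Imag\chi$, where $\chi$ is the susceptibility, and showed that small metallic ellipsoids can reach this value. When the scatterer is confined to a given region, radiative losses give tighter bounds \cite{Gustafsson,Kuang,Molesky}, including bounds on directional scattering \cite{Gustafsson}; see \cite{MM} for a recent survey. Our upper bounds are acoustic counterparts of the bounds in \cite{Miller}, and rest on the same energy argument. In those later works tightness is tested on particular or numerically optimized structures. We know of no earlier proof that the material bound is optimal for dielectrics, and of no determination of the range of $A(m,n)$. The quasistatic bounds also treated in \cite{Milton} have been taken further in \cite{KMM,Bogdan}, and we do not pursue them.

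The mechanism behind our construction is familiar from lattice resonances. Near a Rayleigh anomaly the lattice sum of an array becomes large and can cancel the real part of a particle's inverse polarizability \cite{Markel,Abajo}. We prove that finite arrays can add a prescribed real standing wave, of either sign, to the Green's function felt by each particle, while remaining almost transparent to the waves used to probe them. A few auxiliary particles then convert this freedom into an arbitrary lossless reciprocal coupling.

\section{Formulating the scattering problem in terms of the polarization}

We work in any dimension $d\ge2$, with time factor $e^{-i\omega t}$. An inclusion is a nonempty bounded open set $\Omega$. The pressure obeys $\nabla\cdot(\rho^{-1}\nabla P)+\omega^2\kappa^{-1}P=0$, where $\rho_1$ may now be a complex symmetric matrix. We call the density \emph{lossy} if $\Imag\rho_1$ is positive definite, and \emph{matched} if $\rho_1=\rho_0I$. We call the bulk modulus lossy if $\Imag\kappa_1<0$, and matched if $\kappa_1=\kappa_0$. Until Section \ref{lossless} we assume that each modulus is lossy or matched, and that at least one is lossy.

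Measure lengths so that $k_0=1$, and put
\[
DP=(\nabla P,P),\qquad D^*(\psi,\psi_0)=\psi_0-\nabla\cdot\psi,\qquad
V=\diag(I-\rho_0\rho_1^{-1},\ \kappa_0/\kappa_1-1).
\]
The polarization $\phi$ equals $VDP$ in $\Omega$ and zero outside, and the wave equation reads $-(\Delta+1)P=D^*\phi$. If a modulus is matched we delete the corresponding components from all vectors and matrices. Fields then have $p=d+1$, $d$ or $1$ components, and $V$ is invertible. Direct calculation gives $V^{-1}=X-iZ^{-1}$, where $X$ is real and symmetric and
\begin{equation}\label{Z}
Z=\diag(Z_\rho,\zeta_\kappa)>0,\qquad
Z_\rho=\left[\rho_1''+(\rho_1'-\rho_0I)(\rho_1'')^{-1}(\rho_1'-\rho_0I)\right]/\rho_0 ,
\end{equation}
with $\rho_1=\rho_1'+i\rho_1''$. For unit vectors $m,n$ we define
\[
\nu(n)=(in,1),\qquad F_n=De^{in\cdot x}=\nu(n)e^{in\cdot x},\qquad
\zeta(m,n)=\nu(-m)\cdot Z\nu(n)=m\cdot Z_\rho n+\zeta_\kappa ,
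\]
where the term belonging to a matched modulus is zero. Dot products involve no conjugation. On $L^2(\Omega;\C^p)$ we use the averaged bilinear form $(f,g)=|\Omega|^{-1}\int_\Omega f\cdot g$ and the norm $\|f\|=(\bar f,f)^{1/2}$. Symmetry of operators refers to this bilinear form.

For a scalar kernel $h$ let $\Gamma_h\phi$ be the restriction to $\Omega$ of $D(h*D^*\phi)=K_h*\phi$, where
\begin{equation}\label{K}
K_h=\begin{pmatrix}-\nabla\nabla h&\nabla h\\-\nabla h^T&h\end{pmatrix},\qquad
K_{\cos(\xi\cdot x)}=\Real\left[\nu(\xi)\overline{\nu(\xi)}^{\,T}e^{i\xi\cdot x}\right].
\end{equation}
Let $G$ be the outgoing fundamental solution of $-(\Delta+1)$. The operator $\Gamma_G$ is bounded, since convolution with $G$ locally gains two derivatives, and symmetric, since $G$ is even. Its imaginary part is nonnegative by \eqref{K}, because $\Imag G$ is a positive multiple of the average of $\cos(\xi\cdot x)$ over the unit sphere.

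The scattering problem is equivalent to the integral equation $L\phi=F_n$, where $L=V^{-1}-\Gamma_G$. We write $T=L^{-1}$. Since $G(x-y)\sim G(x)e^{-im\cdot y}$ as $x\to\infty$ in the direction $m$, the scattered pressure is asymptotic to $|\Omega|A(m,n)G(x)$, where
\begin{equation}\label{A}
A(m,n)=(F_{-m},TF_n).
\end{equation}
For $d=3$ this agrees with \eqref{intro}. In the original units, the extinction and absorption cross sections are
\begin{equation}\label{cross}
\sigma_{\rm ext}=k_0|\Omega|\Imag A(n,n),\qquad \sigma_{\rm abs}=k_0|\Omega|\,\|Z^{-1/2}\phi\|^2\le\sigma_{\rm ext}.
\end{equation}

It will be useful to consider fictitious problems in which $G$ is replaced by $G+h$, where $h$ is a \emph{cosine sum}: a finite sum $\sum_jt_j\cos(\xi_j\cdot x)$ with $t_j$ real and $|\xi_j|=1$. The physical problem has $h=0$.

\begin{lemma}\label{contraction}
For every inclusion and every cosine sum $h$, the operator $L=V^{-1}-\Gamma_{G+h}$ is invertible and
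\begin{equation}\label{T}
T=\tfrac i2Z^{1/2}(I+W)Z^{1/2},\qquad W\text{ symmetric},\quad\|W\|\le1 .
\end{equation}
\end{lemma}
\begin{proof}
We have $L=Z^{-1/2}(H-i)Z^{-1/2}$, where $H=Z^{1/2}(X-\Gamma_{G+h})Z^{1/2}$ is symmetric and $\Imag H\le0$. Thus $H-i$ is invertible, and \eqref{T} holds with $W=-(H+i)(H-i)^{-1}$. This is a contraction because $\|(H+i)f\|^2-\|(H-i)f\|^2=4\Imag(\bar f,Hf)\le0$.
\end{proof}

In particular $\|T\|\le\|Z\|$. So any trial polarization $\phi$, with residual $r=F-L\phi$, satisfies
\begin{equation}\label{stable}
|(F',TF)-(F',\phi)|\le\|Z\|\,\|F'\|\,\|r\|
\end{equation}
for all $F,F'$. The constant depends neither on $\Omega$ nor on $h$. This is why approximate solutions will suffice in our constructions.

\section{A minimization variational principle for the amplitude in any direction}

Take two trial polarizations $\phi,\phi'$, with residuals $r=F_n-L\phi$ and $r'=F_{-m}-L\phi'$. The symmetry of $L$ gives
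\[
A(m,n)=(F_{-m},\phi)+(\phi',r)+(r',Tr).
\]
The first two terms form a stationary functional of Schwinger type \cite{LS}, and estimating the third is the idea behind bivariational bounds \cite{BR}. By \eqref{T},
\begin{equation}\label{disk}
|A(m,n)-C|\le\tfrac12\|Z^{1/2}r\|\,\|Z^{1/2}r'\|,\qquad
C=(F_{-m},\phi)+(\phi',r)+\tfrac i2(r',Zr).
\end{equation}
Both residuals vanish for the exact polarizations. Hence for every real $\vartheta$ we have the minimization principle
\begin{equation}\label{min}
\Real[e^{i\vartheta}A(m,n)]=\min_{\phi,\phi'}\left\{\Real[e^{i\vartheta}C]+\tfrac14\|Z^{1/2}r\|^2+\tfrac14\|Z^{1/2}r'\|^2\right\}.
\end{equation}
The functional is quadratic and convex, since it exceeds the left side by a nonnegative quadratic form in $(r,r')$. The trial fields are unconstrained, and the directions are arbitrary.

\section{Optimal bounds on the scattering amplitudes}

The choice $\phi=\phi'=0$ in \eqref{disk} gives
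\begin{equation}\label{elem}
\left|A(m,n)-\frac{i\,\zeta(m,n)}{2|\Omega|}\int_\Omega e^{i(n-m)\cdot x}\,dx\right|\le\frac12\sqrt{\zeta(m,m)\zeta(n,n)} .
\end{equation}
So $A(m,n)$ lies in the disk described in the following theorem. We will show that nothing more can be said.

\begin{theorem}\label{main}
The closure of the set of values of $A(m,n)$, over all inclusions, is the disk
\begin{align}
\left|A-\tfrac i2\zeta(n,n)\right|&\le\tfrac12\zeta(n,n)&&\text{if }m=n,\label{forward}\\
|A|&\le\tfrac12|\zeta(m,n)|+\tfrac12\sqrt{\zeta(m,m)\zeta(n,n)}&&\text{if }m\ne n.\label{other}
\end{align}
Every point of the disk is approached by finite unions of disjoint balls. It is also approached, to any given accuracy, by a smooth connected inclusion of any prescribed sufficiently large volume.
\end{theorem}

For an isotropic density $\zeta(m,n)=\zeta_\kappa+\zeta_\rho\cos\theta$, and \eqref{iso} follows. Also $|A(n,n)|^2\le\zeta(n,n)\|Z^{-1/2}\phi\|^2$ by the Cauchy--Schwarz inequality. Letting $A(n,n)\to i\zeta(n,n)$ in \eqref{cross}, we obtain
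\begin{equation}\label{absorb}
\sup_\Omega\frac{\sigma_{\rm abs}}{k_0|\Omega|}=\sup_\Omega\frac{\sigma_{\rm ext}}{k_0|\Omega|}=\zeta(n,n).
\end{equation}

In fact we can treat any finite number of directions simultaneously. Let $u_1,\dots,u_M$ be waves of the form $\cos(n\cdot x)$ or $\sin(n\cdot x)$, for various unit vectors $n$. Let $\CF(x)$ be the real $p\times M$ matrix with columns $Du_\alpha$, and define
\[
\BA(\Omega)_{\alpha\beta}=(Du_\alpha,TDu_\beta),\qquad
\BB(\Omega)=\frac1{|\Omega|}\int_\Omega\CF^TZ\CF\,dx .
\]
The matrix $\BB(\Omega)$ records the structure factors of $\Omega$. It lies in the closed convex hull $\mathcal B$ of the matrices $\CF(x)^TZ\CF(x)$, $x\in\R^d$. In a fictitious problem we write $\BA(\Omega,h)$.

\begin{theorem}\label{matrix}
The closure of the set of pairs $(\BB(\Omega),\BA(\Omega))$ consists exactly of the pairs $(\BB,\BA)$ with
\begin{equation}\label{range}
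\BB\in\mathcal B,\qquad\BA=\tfrac i2\left(\BB+\BB^{1/2}U\BB^{1/2}\right)\quad\text{for some }U=U^T\text{ with }\|U\|\le1 .
\end{equation}
The approximating inclusions can be chosen as in Theorem \ref{main}.
\end{theorem}

The symmetry of $U$ expresses reciprocity, and $\|U\|\le1$ expresses energy balance. To see that \eqref{range} is necessary, use the polar decomposition $Z^{1/2}\CF=J\BB^{1/2}$, where $J:\C^M\to L^2(\Omega;\C^p)$ is a real partial isometry, and take $U=J^TWJ$ in \eqref{T}. The set \eqref{range} is compact, so it contains the closure. Sufficiency is proved in the next two sections.

Let us check that Theorem \ref{matrix} implies Theorem \ref{main}. Use the cosine and sine waves in the directions $m$ and $n$, so that $F_n=\CF a$ and $F_{-m}=\CF b$ for constant vectors $a,b$. With $\BB=\CF(x_0)^TZ\CF(x_0)$, formula \eqref{range} gives
\[
b\cdot\BA a=\tfrac i2\zeta(m,n)e^{i(n-m)\cdot x_0}+\tfrac i2\sqrt{\zeta(m,m)\zeta(n,n)}\ \hat b\cdot U\hat a ,
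\]
where $\hat a,\hat b$ are the unit vectors along $\BB^{1/2}a$ and $\BB^{1/2}b$. The number $\hat b\cdot U\hat a$ takes every value in the unit disk. Indeed, adjust the phase of $\hat b$ to make its Hermitian product with $\hat a$ real. Then $c_\pm=(\hat a\pm\hat b)/2$ are orthogonal, and
\[
U=\bar c_+\bar c_+^{\,T}/|c_+|^2-\bar c_-\bar c_-^{\,T}/|c_-|^2
\]
is a symmetric contraction with $\hat b\cdot U\hat a=1$ (a term with $c_\pm=0$ is omitted). Its scalar multiples give the other values. This proves \eqref{forward}. If $m\ne n$, varying $x_0$ moves the center of the resulting disk around a circle about the origin. Since $|\zeta(m,n)|^2\le\zeta(m,m)\zeta(n,n)$, these disks fill \eqref{other}.

\section{Modifying the Green's function by means of dilute arrays}

The following lemma is the basis of our construction. It involves only the free Green's function, and is proved in Appendix \ref{appA}.

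\begin{lemma}\label{array}
Let $Q\subset\R^d$ be finite, and let $|\xi|=1$, $t\in\R$, $R\ge1$ and $\eta>0$. There is a set $Y$ of $N\ge1$ points, more than $2R$ apart, such that the functions $G_y(x)=\sum_{z\in Y\setminus\{y\}}G(x+y-z)$ satisfy
\begin{equation}\label{arr}
\frac1N\sum_{y\in Y}\left[\sum_{q\in Q}|e^{iq\cdot y}-1|^2+\int_{|x|<R}|G_y(x)-t\cos(\xi\cdot x)|^2\,dx\right]<\eta .
\end{equation}
\end{lemma}

It implies that the fictitious problems can be simulated by physical ones.

\begin{proposition}\label{simulate}
For every inclusion $\Omega$ and cosine sum $h$, the pair $(\BB(\Omega),\BA(\Omega,h))$ is a limit of pairs $(\BB(\Omega'),\BA(\Omega'))$, where each $\Omega'$ is a finite union of disjoint translates of $\Omega$.
\end{proposition}
\begin{proof}
Write $h=h'+t\cos(\xi\cdot x)$, where $h'$ has one term fewer. Let $Q$ consist of the wavevectors occurring in $h'$ and $\CF$, take $R>2\operatorname{diam}\Omega$, and let $Y$ be given by Lemma \ref{array}. Let $\phi=T\CF$ be the exact polarization for $(\Omega,h)$. On $\Omega'=\Omega+Y$, with the cosine sum $h'/N$, use the trial field $\sum_{y\in Y}\phi(\cdot-y)$. For $x\in\Omega$ and $y\in Y$ its residual at $x+y$ is
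\[
\CF(x+y)-\CF(x)+\left(\Gamma_{G_y-t\cos(\xi\cdot x)}\phi\right)(x)+\left(\Gamma_{h_y-h'}\phi\right)(x),\qquad
h_y(x)=\frac1N\sum_{z\in Y}h'(x+y-z).
\]
The first sum in \eqref{arr} controls $\CF(\cdot+y)-\CF$ and the $C^2$ norm of $h_y-h'$, in mean square over $y$. The function $G_y-t\cos(\xi\cdot x)$ solves the Helmholtz equation in $|x|<R$. By interior regularity, the integral in \eqref{arr} therefore controls its $C^2$ norm on $|x|\le R/2$. Hence the residual has norm $O(\eta^{1/2})$ on $\Omega'$, with a constant independent of $Y$. By \eqref{stable} and \eqref{arr},
\[
\BA(\Omega',h'/N)=\BA(\Omega,h)+O(\eta^{1/2}),\qquad \BB(\Omega')=\BB(\Omega)+O(\eta^{1/2}).
\]
Induction on the number of terms of $h$ completes the proof.
\end{proof}

\section{Inclusions that attain the bounds}

We now complete the proof of Theorem \ref{matrix}. By Proposition \ref{simulate} we are free to use any cosine sum.

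\subsection*{Reduction to a finite system}

By density we may assume that $\BB=\sum_{a=1}^Nw_a\CF(x_a)^TZ\CF(x_a)$, with $w_a>0$ and $\sum w_a=1$. Let $\CG$ be the real $Np\times M$ matrix with blocks $\sqrt{w_a}Z^{1/2}\CF(x_a)$. Then $\CG^T\CG=\BB$, so $\CG=J\BB^{1/2}$ with $J$ a real partial isometry. The target in \eqref{range} is $\frac i2\CG^T(I+W)\CG$, where $W=JUJ^T$ is a symmetric contraction.

Takagi's factorization \cite{HJ} writes $W=O\diag(\cos\alpha_j)O^T$ with $O$ unitary and $\alpha_j$ real. So $W$ is the average of the symmetric unitary matrices $W_\pm=O\diag(e^{\pm i\alpha_j})O^T$. Listing each site twice with half its weight, and using $W_+\oplus W_-$, we may thus assume that $W$ is unitary. Multiplying it by a phase close to $1$, we may assume that $-1$ is not an eigenvalue. Then $H=i(W-I)(W+I)^{-1}$ is Hermitian and symmetric, hence real, and $\frac i2(I+W)=(H-i)^{-1}$. It therefore suffices to approximate
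\begin{equation}\label{target}
\left(\CG^T\CG,\ \CG^T(H-i)^{-1}\CG\right),\qquad H\text{ real and symmetric}.
\end{equation}
Moving the sites slightly, we may also assume that the differences $x_a-x_b$, $a\ne b$, are nonzero and distinct.

Let $\Theta=\diag(I/d,0)$ be the depolarization matrix of a ball, and define the block matrices
\[
E=\diag(\sqrt{w_a}Z^{1/2}),\qquad
S=\diag\left((X-\Theta)/w_a\right)-E^{-1}HE^{-1},\qquad
\sigma=E(H-i)^{-1}\CG .
\]
The matrix $S$ is real and symmetric. Since $V^{-1}=X-iZ^{-1}$, the blocks $\sigma_a$ of $\sigma$ satisfy
\begin{equation}\label{finite}
(V^{-1}-\Theta)\sigma_a/w_a-(S\sigma)_a=\CF(x_a),\qquad
\sum_a\CF(x_a)^T\sigma_a=\CG^T(H-i)^{-1}\CG .
\end{equation}
These are the equations for small balls with relative volumes $w_a$, coupled through $S$.

\subsection*{Realizing the coupling}

Not every $S$ has the form $(K_h(x_a-x_b))_{a,b}$. For instance, the diagonal blocks of the latter are all equal. We overcome this by adding weak sources at auxiliary sites.

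For each main site $a\le N$, let $\Phi_a$ be the $p\times Np$ matrix that extracts block $a$. For each pair of coordinate vectors $e\in\R^p$ and $c\in\R^{Np}$, introduce three auxiliary sites, said to be of type $(e,c)$. For these put $\Phi_a=\delta\,ec^T$, where $\delta>0$. Place the sites so that all differences $x_a-x_b$, $a\ne b$, remain nonzero and distinct. The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{coupling}
For every real symmetric $S$ and every $\delta>0$ there is a cosine sum $h$ such that
\begin{equation}\label{couple}
\sum_bK_h(x_a-x_b)\Phi_b=\begin{cases}\Phi_aS&\text{if $a$ is a main site},\\0&\text{if $a$ is an auxiliary site},\end{cases}
\end{equation}
where $b$ runs over all sites.
\end{lemma}

Give each auxiliary site the weight $w_a=\delta$. Let $\Omega_v$ be the union of the balls of volume $vw_a$ centered at the $x_a$. Use the cosine sum $h/v$, and the trial field $\phi$ equal to $\phi_a=\Phi_a\sigma/w_a$ on ball $a$. On the auxiliary balls $\phi_a=ec^T\sigma$ does not depend on $\delta$.

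Let $G_0$ be the fundamental solution of $-\Delta$. The difference $K_G-\diag(-\nabla\nabla G_0,0)$ is locally integrable, and $-\nabla\nabla G_0*1_B=I/d$ inside any ball $B$. Hence as $v\to0$ with $\delta$ fixed,
\[
\Gamma_{G+h/v}\phi\to\Theta\phi_a+\sum_bK_h(x_a-x_b)\Phi_b\sigma\quad\text{uniformly on ball }a .
\]
By \eqref{finite} and \eqref{couple}, the residual tends to zero on the main balls. On the auxiliary balls it tends to $\CF(x_a)-(V^{-1}-\Theta)\phi_a$. This limit is independent of $\delta$, and these balls carry a fraction $O(\delta)$ of the volume. So \eqref{stable} and \eqref{finite} show that $(\BB(\Omega_v),\BA(\Omega_v,h/v))$ tends to \eqref{target} when first $v\to0$ and then $\delta\to0$. Proposition \ref{simulate} now gives finite unions of disjoint balls that approach any pair \eqref{range}.

\subsection*{Prescribing the volume and connecting the inclusion}

Let $\Omega$ be such a union, with exact polarization $\phi$, and let $Q$ be the set of wavevectors in $\CF$. By Dirichlet's approximation theorem, the set of $y$ with $|e^{iq\cdot y}-1|<\eta$ for all $q\in Q$ is unbounded. Given a large volume $v$, translate $\Omega$ by $\lfloor v/|\Omega|\rfloor$ such vectors, far enough apart that the interactions are negligible. Supply the remaining volume by one distant ball. Use translates of $\phi$ as the trial field, and zero on the extra ball. By \eqref{stable}, both $\BA$ and $\BB$ change by $O(\eta+v^{-1/2})$.

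Next suppose that the sets $\Omega_j$ lie in a fixed ball and $|\Omega_j\triangle\Omega|\to0$. The trial field $1_{\Omega_j}\phi$ converges to $\phi$ in $L^2$. Its residual on $\Omega_j$ therefore tends to zero, both on $\Omega_j\cap\Omega$ and on the shrinking set $\Omega_j\setminus\Omega$. So $\BA(\Omega_j)\to\BA(\Omega)$, and clearly $\BB(\Omega_j)\to\BB(\Omega)$. We may thus join the balls by thin smooth necks and restore the volume by a slight dilation. This completes the proof of Theorems \ref{main} and \ref{matrix}.

\section{Inclusions with one lossless modulus}\label{lossless}

The bounds diverge when a modulus becomes real without being matched, as happens for an ordinary fluid inclusion with real density. One might hope that the loss in the other modulus would still limit the scattering. It does not.

\begin{theorem}\label{infinite}
Let the inclusion be isotropic. Suppose that either \textup{(a)} $0<\rho_1\ne\rho_0$ and $\Imag\kappa_1<0$, or \textup{(b)} $0<\kappa_1\ne\kappa_0$ and $\Imag\rho_1>0$. Then $\sup_\Omega|A(m,n)|=\infty$ for all $m$ and $n$.
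\end{theorem}
\begin{proof}
Let $\Theta_1=\diag(1,0,\dots,0)$, and define $V_s^{-1}=s(V^{-1}-\Theta_1)+\Theta_1$. Write $L_s$ and $A_s$ for the operator and the amplitude when $V$ is replaced by $V_s$. For real $s\ge1$, this is the contrast of a laminate containing a fraction $1/s$ of the inclusion material.

We first check that $L_s$ is invertible for real $s\ge1$. Up to a compact operator it equals $V_s^{-1}-\Gamma_0$, where $\Gamma_0=\diag(\Pi,0)$ and $\Pi=-\nabla\nabla G_0*$ satisfies $0\le\Pi\le I$. The bulk modulus block of $V_s^{-1}$ is a nonzero scalar. Its density block has negative imaginary part in case (b). In case (a) that block is real and diagonal, with entries all greater than $1$ or all negative. So $V_s^{-1}-\Gamma_0$ has an inverse bounded independently of $\Omega$, and $L_s$ is Fredholm of index zero.

If $L_s\phi=0$, taking the imaginary part of $(\bar\phi,L_s\phi)$ shows that the lossy components of $\phi$ vanish. The pressure $P=G*D^*\phi$ satisfies $DP=V_s^{-1}\phi$ in $\Omega$. In case (a) this gives $P=0$ in $\Omega$. In case (b) it gives $\nabla P=0$ there, and the wave equation again forces $P=0$, since $1+(\kappa_0/\kappa_1-1)/s>0$. Thus $\phi=0$.

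Now let $\Omega$ be a finite union of disjoint balls, let $s>1$, and let $\Omega_j$ be the part of $\Omega$ where the fractional part of $jx_1$ lies in $(0,1/s)$. We claim that $A(m,n)$ for $\Omega_j$ tends to $sA_s(m,n)$ for $\Omega$. Suppose first that the polarizations $\phi_j$ are bounded in $L^2$, and pass to weak limits $\phi$ and $P$. Write $a(jx_1)$ for the value of $\rho_0/\rho$ in $\Omega$. The div--curl lemma \cite{Murat} says that the dot product of two weakly convergent sequences in $L^2$ passes to the limit in distributions if one has divergence, and the other curl, bounded in $L^2$. Apply it to the pair $a(jx_1)\nabla P_j$ and $e_1/a(jx_1)$, and to the pairs $a(jx_1)e_l$ and $\nabla P_j$ for $l\ge2$. This gives the harmonic mean of $a$ across the layers and the arithmetic mean along them. As $P_j\to P$ strongly, we obtain $\phi=V_sDP$ in $\Omega$. So $L_s\phi=F_n$, and the claim follows from \eqref{A}.

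If instead the $\phi_j$ were unbounded, we could normalize a subsequence. The same argument would give a weak limit in the kernel of $L_s$, hence zero. By compactness $(V^{-1}-\Gamma_0)\phi_j$ would then tend to zero on $\Omega_j$, contradicting the uniform bound on the inverse.

Assume now that $|A(m,n)|\le C$ for all inclusions. Then $|A_s(m,n)|\le C$ for all real $s>1$ and all finite unions of disjoint balls. In the lossless block, the diagonal entries of $V^{-1}-\Theta_1$ are nonzero and have a common sign $\varsigma$. Consider the half disk $|s-2|\le r$, $\varsigma\Imag s\le0$, with $r$ small. Off its diameter, $V_s$ describes an anisotropic material with both moduli lossy. The corresponding matrix $Z_s$ has norm $O(1/|\Imag s|)$, and its eigenvalues in the previously lossless block are of exactly this order. In particular $|A_s|\le C'/|\Imag s|$ by Lemma \ref{contraction}.

On the arc we have $|(s-2)^2-r^2|=2r|\Imag s|$. So the holomorphic function $[(s-2)^2-r^2]A_s(m,n)$ is bounded on the whole boundary of the half disk, uniformly in $\Omega$. By the maximum principle, $A_s(m,n)$ is uniformly bounded near $s=2$ in the half disk. But Theorem \ref{main} gives $\sup_\Omega|A_s(m,n)|\ge c/|\Imag s|$ there, with $c>0$. This is a contradiction.
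\end{proof}

\section{Optimality of the electromagnetic extinction and absorption bounds}

Consider an isotropic nonmagnetic inclusion in three dimensions, with susceptibility $\chi$ relative to the host, and let $\Imag\chi>0$. For an incident plane wave $F$ of unit amplitude, the electric polarization solves
\[
\chi^{-1}\phi-K^{\rm e}_G*\phi=F,\qquad K^{\rm e}_h=hI+\nabla\nabla h .
\]
The cross sections are given by \eqref{cross}, with $Z=\zeta I$, $\zeta=|\chi|^2/\Imag\chi$, and with the forward amplitude $A=(\bar F,\phi)$ \cite{Miller}. The kernel $K^{\rm e}_{\cos(\xi\cdot x)}=(I-\xi\xi^T)\cos(\xi\cdot x)$ again defines a real nonnegative operator. So the proofs of Lemma \ref{contraction} and Proposition \ref{simulate} apply unchanged. The lemma recovers the bounds $\sigma_{\rm abs}\le\sigma_{\rm ext}\le k_0|\Omega|\zeta$ of \cite{Miller}.

Take a single ball of volume $v$ at the origin, and $h=(t/2v)(\cos x_1+\cos x_2+\cos x_3)$. Then $K^{\rm e}_h(0)=tI/v$. A constant trial field and \eqref{stable} show that $A\to(\chi^{-1}+\frac13-t)^{-1}$ as $v\to0$. For $t=\frac13+\Real\chi^{-1}$ this limit is $i\zeta$. By Proposition \ref{simulate} it is approached by physical arrays of balls. Since also $|A|\le\|\phi\|$, we have proved the following.

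\begin{theorem}
For every $\chi$ with $\Imag\chi>0$, every frequency and every incident plane wave,
\[
\sup_\Omega\frac{\sigma_{\rm abs}}{k_0|\Omega|}=\sup_\Omega\frac{\sigma_{\rm ext}}{k_0|\Omega|}=\frac{|\chi|^2}{\Imag\chi}.
\]
\end{theorem}

\section{Conclusion}

Once the shape and size are free, the amplitudes per unit volume of a lossy inclusion depend on its material only through $Z$, and are restricted only by energy balance and reciprocity. In particular, no other choice of trial fields or of variational principle can improve \eqref{iso} without further information about the inclusion.

The inclusions we construct are very large and dilute, and each is tuned to one frequency. Some restriction on size is unavoidable. For example, if $d=3$ and the density is matched, Schur's test gives $\|\Gamma_G\|\le\frac12(3k_0^3|\Omega|/4\pi)^{2/3}$. So $A(n,n)\to\kappa_0/\kappa_1-1$ as $k_0^3|\Omega|\to0$, whatever the shape. We have not determined the exact range at a fixed finite value of $k_0^3|\Omega|$, nor the rate at which it fills the disk. We have also not treated negative lossless moduli, or densities that are lossy only in some directions.

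\appendix
\section{Construction of the arrays}\label{appA}

Here we prove Lemma \ref{array} by selecting points at random from a slightly detuned lattice, within a long thin tube parallel to $\xi$. It suffices to obtain \eqref{arr} with $C\eta$ on the right, where $C$ depends only on $d$, $t$ and $R$. We may perturb $t$ and $\xi$ slightly, and so we assume $t\ne0$.

\paragraph{The random set.}
Let $\Lambda_0$ be a cubic lattice with spacing $\ell_0\in2\pi\mathbb N$, $\ell_0>3R$, and first axis along $\xi$. Its reciprocal lattice $\Lambda_0^*$ contains $\pm\xi$. Let $\langle Q\rangle$ be the countable group generated by $Q$. After an arbitrarily small rotation of $\Lambda_0$ and $\xi$ together, we have
\begin{equation}\label{generic}
\langle Q\rangle\cap\Lambda_0^*=\{0\},
\end{equation}
because the rotations taking one given nonzero vector to another form a null set. We write $x=(x_1,x')$ in the lattice coordinates.

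Choose a trigonometric polynomial $f(y)=\sum_qc_qe^{iq\cdot y}\ge0$, with frequencies in $\langle Q\rangle$ and $c_0=1$, such that $f\sum_{q\in Q}|e^{iq\cdot y}-1|^2$ has mean less than $\eta$. A normalized high power of $\prod_{q\in Q}(1+\cos q\cdot y)$ will do. Indeed, means are Haar integrals over the closure of the group $\{(e^{iq\cdot y})_{q\in Q}:y\in\R^d\}$, and on this compact group the product has its only maximum at the identity.

Choose also a nonzero Schwartz function $0\le g_0\le1$, with compactly supported Fourier transform, such that $\int g_0(1-g_0)^2\le\eta\int g_0$. One may convolve the indicator of a large ball with a nonnegative band-limited Schwartz function of integral one.

For small $\eps>0$ define
\[
\mu=\left(1+\frac{2\eps}{t\ell_0^d}\right)^{1/2},\qquad\Lambda=\Lambda_0/\mu,\qquad\ell=\ell_0/\mu,\qquad
g(y)=g_0(\eps^2y_1,\eps^{3/4}y').
\]
Put each $y\in\Lambda$ into $Y$ independently, with probability $\pi_y=\eps f(y)g(y)\le1$. The points of $Y$ are more than $2R$ apart. From now on all constants are independent of $\eps$.

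The Fourier transforms of $g$, $g^2$ and $g^3$ have supports shrinking to the origin. By \eqref{generic}, when Poisson summation is applied to any of these functions times a fixed trigonometric polynomial with frequencies in $\langle Q\rangle$, only the zero frequency survives for small $\eps$. Hence
\begin{equation}\label{counts}
\bar N=\sum_y\pi_y=\eps\ell^{-d}\int g\to\infty,\qquad
\sum_y\pi_y\sum_{q\in Q}|e^{iq\cdot y}-1|^2\le\eta\bar N,\qquad
\sum_y\pi_y(1-g(y))^2\le\eta\bar N .
\end{equation}
The decay of $g_0$ also gives $\sum_y\pi_y(1+\eps^{3/4}|y'|)^2=O(\bar N)$.

\paragraph{The mean field.}
Let $G^\sharp=(1-\varphi)G$, where $\varphi$ is smooth, supported in the unit ball, and equal to $1$ near the origin. We may replace $G$ by $G^\sharp$ in $G_y(x)$ when $|x|<R$. The function $\tau=-(\Delta+1)G^\sharp$ is smooth and compactly supported, and
\[
\widehat{G^\sharp}(k)=\frac{\hat\tau(k)}{|k|^2-1-i0},\qquad
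\hat\tau(k)=1-(|k|^2-1)\widehat{\varphi G}(k).
\]
In particular $\hat\tau=1$ on the unit sphere. Poisson summation gives
\begin{gather*}
u(x):=\sum_{z\in\Lambda}\pi_zG^\sharp(x-z)=\eps\ell^{-d}\sum_qc_q\sum_{\lambda\in\Lambda_0^*}u_{q+\mu\lambda}(x),\\
u_\gamma(x)=\frac1{(2\pi)^d}\int\hat g_0(s)\frac{\hat\tau(k)e^{ik\cdot x}}{|k|^2-1-i0}\,ds,\qquad k=\gamma+(\eps^2s_1,\eps^{3/4}s').
\end{gather*}
The variable $s$ ranges over a fixed compact set. We classify the terms by $\gamma_0=q+\lambda$, which ranges over a finite union of shifted lattices.

If $|\gamma_0|\ne1$, the denominator is bounded away from zero uniformly. As $\hat\tau$ decays rapidly, all these terms together contribute $O(\eps)$ to $u$.

There are finitely many terms with $|\gamma_0|=1$ and $\gamma_0\ne\pm\xi$. In each, $\gamma_0$ has a nonzero transverse component, say the second. With the other variables fixed, factor $|k|^2-1=(k_2-\beta)(k_2+\beta)$. One factor is bounded away from zero, so the integral over $s_2$ has the form
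\[
\eps^{-3/4}\int\frac{\psi(s_2)}{s_2-s_*\mp i0}\,ds_2,\qquad s_*\in\R,\qquad\|\psi\|_{C^1}\le C(1+\eps^{3/4}|x'|),
\]
with $\psi$ supported in a fixed interval. The last integral is at most $C\|\psi\|_{C^1}$, uniformly in $s_*$. These terms therefore contribute $O(\eps^{1/4}(1+\eps^{3/4}|x'|))$.

If $\gamma_0=\pm\xi$, then $q=0$ by \eqref{generic}. In this case $|k|^2-1=2\eps/(t\ell_0^d)+O(\eps^{3/2})$ and $\hat\tau(k)\to1$. The contribution is $\frac t2e^{\pm i\mu\xi\cdot x}g(x)+o(1)$, uniformly in $x$.

Since $e^{i\mu\xi\cdot y}=1$ on $\Lambda$, we conclude that
\begin{equation}\label{mean}
|u(x+y)-t\,g(y)\cos(\xi\cdot x)|\le o(1)(1+\eps^{3/4}|y'|),\qquad y\in\Lambda,\quad|x|<R .
\end{equation}

\paragraph{The fluctuations.}
Conditional on $y\in Y$, the random variable $G_y(x)$ has mean $u(x+y)-\pi_yG^\sharp(x)=u(x+y)+O(\eps)$. Its variance is at most $\sum_z\pi_z|G^\sharp(x+y-z)|^2$. We have
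\[
|G^\sharp(x)|^2\le C(1+|x_1|)^{-1}(1+|x'|)^{2-d},\qquad
\pi_z\le C\eps(1+\eps^2|z_1|)^{-2}(1+\eps^{3/4}|z'|)^{-d},
\]
so the sum factors. Splitting at $|y_1-z_1|=\eps^{-2}$ bounds the sum over $z_1$ by $C\log(1/\eps)$. Splitting at $|y'-z'|=\eps^{-3/4}$ bounds the sum over $z'$ by $C\eps^{-3/4}$. The variance is thus $O(\eps^{1/4}\log(1/\eps))$, uniformly in $y$ and in $|x|<R$.

Together with \eqref{counts} and \eqref{mean}, this shows that the sum over $Y$ in \eqref{arr} has expectation at most $C\eta\bar N+o(\bar N)$, with $C$ depending only on $d,t,R$. The number $N$ of selected points has mean $\bar N$ and variance at most $\bar N$. By the inequalities of Markov and Chebyshev, for small $\eps$ there is a finite realization with $N\ge\bar N/2$ for which that sum is at most $4C\eta\bar N$. This proves the lemma.

\section{Derivation of the coupling lemma}\label{appB}

We need one preliminary fact. Suppose that $\sum_zP_z(\xi)e^{i\xi\cdot z}$ vanishes on the unit sphere, where $z$ runs over finitely many distinct points and the $P_z$ are polynomials. Then each $P_z$ vanishes on the sphere. To see this, take a unit vector $e'$ for which the numbers $e'\cdot z$ are distinct, and a unit vector $e\perp e'$. Continue the identity analytically from the great circle through $e$ and $e'$ to $\xi=e\cosh s-ie'\sinh s$. Each $P_z$ becomes a Laurent polynomial in $e^s$, while $|e^{i\xi\cdot z}|=\exp[(e'\cdot z)\sinh s]$. If any of these Laurent polynomials were nonzero, the nonzero term with the largest $e'\cdot z$ would dominate as $s\to\infty$. So each $P_z$ vanishes on the circle, and in particular at $e'$. Such vectors $e'$ are dense in the sphere.

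We now prove Lemma \ref{coupling}. As $h$ varies, the left sides of \eqref{couple} form a real linear space of families of $p\times Np$ matrices. It suffices to show that every real family $(\beta_a)$ orthogonal to this space is also orthogonal to the right side. Put $f_a=\Phi_a^T\nu(\xi)$ and $g_a=\beta_a^T\nu(\xi)$. By \eqref{K}, orthogonality for $h=\cos(\xi\cdot x)$ says that
\[
\sum_{a,b}e^{i\xi\cdot(x_a-x_b)}\left(g_a\cdot\bar f_b+f_a\cdot\bar g_b\right)=0\qquad(|\xi|=1).
\]
Since the differences are distinct, the preliminary fact gives
\begin{equation}\label{pair}
g_a\cdot\bar f_b+f_a\cdot\bar g_b=0\qquad(a\ne b).
\end{equation}

Fix $\xi$ with all coordinates nonzero. At an auxiliary site of type $(e,c)$, the vector $f_a=\delta(e\cdot\nu)c$ is a nonzero multiple of $c$. If $a$ and $a'$ have the same type, \eqref{pair} gives $(g_a-g_{a'})\cdot\bar f_b=0$ for all other sites $b$. These include every type, because each type occurs three times. So the $f_b$ span $\C^{Np}$, and $g_a=g_{a'}$. Consequently \eqref{pair} also holds when $a=b$ is auxiliary.

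Fix one $e$, and define the matrix $C(\xi)$ by $Cf_b=g_b$ at the sites of the types $(e,c)$, as $c$ varies. Then \eqref{pair} gives $g_a=-C^*f_a$ at every site, where $C^*$ is the Hermitian adjoint. In particular $C^*=-C$, and
\begin{equation}\label{C}
\beta_a^T\nu(\xi)=C(\xi)\Phi_a^T\nu(\xi)\quad\text{for all }a .
\end{equation}

We claim that $C$ is real and constant. Let $\gamma(\xi)$ be one of its entries. By \eqref{C} at the auxiliary sites, for each coordinate vector $e\in\R^p$ there is a constant real vector $\beta^e$ with $\gamma(\xi)\,e\cdot\nu(\xi)=\beta^e\cdot\nu(\xi)$. There are three cases.
\begin{itemize}
\item If the density is matched, then $\nu=1$ and the claim is immediate.
\item If the bulk modulus is matched, then $\nu=i\xi$ and $\xi_2(\beta^{e_1}\cdot\xi)=\xi_1(\beta^{e_2}\cdot\xi)$. By homogeneity this holds for all $\xi$. So $\beta^{e_1}\cdot\xi$ is a real multiple of $\xi_1$, and $\gamma$ is a real constant.
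\item If neither is matched, the last coordinate vector gives $\gamma=\beta_0+i\beta'\cdot\xi$, with $\beta_0$ and $\beta'$ real. The real part of the relation for $e_1$ then says that $\xi_1(\beta'\cdot\xi)$ is constant on the sphere. It vanishes where $\xi_1=0$, so $\beta'=0$.
\end{itemize}

Thus $C$ is constant, real and antisymmetric. As the vectors $\nu(\xi)$ span $\C^p$, \eqref{C} gives $\beta_a^T=C\Phi_a^T$. The pairing of $(\beta_a)$ with the right side of \eqref{couple} is therefore
\[
\sum_{a\le N}\Tr(C\Phi_a^T\Phi_aS)=\Tr(CS)=0,
\]
since $S$ is symmetric. This proves the lemma.

\end{document}
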